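\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\AD}{AD}

\title{An ordinal bound for the distortion of Hilbert space\\ on Schreier sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $\ell_2$, and more generally $\ell_p$ for $1<p<\infty$, is arbitrarily distortable on Schreier sets. That is, for every $\lambda$ there is an equivalent norm such that each block sequence $(u_i)$ has a set of indices $F$ with $|F|\le\min F$ on whose span the norm is distorted by more than $\lambda$. This answers a question of Gowers and shows that Dodos's distortion index of $\ell_p$ equals $1$. The proof gives the bound $\omega^3$, in the sense of Ketonen--Solovay largeness, on the part of the sequence needed to find $F$. We also show that the distortion survives any finite number of passages to subspaces and spreading models.
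\end{abstract}

\section*{Introduction}

The question answered here belongs to the geometry of Banach spaces. The answer comes from a finite Ramsey-type argument about large sets of integers.

An equivalent norm on $\ell_p$, where $1<p<\infty$, can be regarded as a colouring of the unit sphere. A subspace plays the role of a homogeneous set if the new norm is almost constant on its sphere. One can look for a block sequence $(u_i)$ with three different degrees of homogeneity:
\begin{itemize}
\item the sequence has a prescribed finite length and its span is homogeneous,
\item the sequence is infinite and $\spn\{u_i:i\in F\}$ is homogeneous for every \emph{Schreier set} $F$, that is, whenever $|F|\le \min F$,
\item the sequence is infinite and its whole span is homogeneous.
\end{itemize}
The first can always be achieved, by Krivine's theorem \cite{Kr}. The third can fail by an arbitrarily large factor: this is the solution of the distortion problem by Odell and Schlumprecht \cite{OS94}. Our subject is the second.

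Dodos introduced an ordinal index $\AD(X)$, the least $\xi$ for which arbitrarily large distortions of $X$ can be witnessed on sets from the Schreier family $\cS_\xi$. The family $\cS_1$ consists of the Schreier sets. Beanland, Causey and Motakis \cite{BCM} studied the index systematically. It is countable exactly when $X$ is arbitrarily distortable, so $\AD(\ell_p)<\omega_1$. They showed that Schlumprecht's space \cite{Sch}, from which the distortion of $\ell_p$ is derived in \cite{OS94}, has index $2$. They also recorded the following question of Gowers \cite[Section 1]{BCM}:
\begin{center}
is $\ell_2$ $\lambda$-distortable on $\cS_1$ for some $\lambda>1$?
\end{center}
Gowers viewed it as the counterpart, for distortion, of the Paris--Harrington strengthening of the finite Ramsey theorem, and it is suggested in \cite{BCM} that it might even be undecidable. We know of no earlier answer, for any $\lambda>1$.

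We prove that the answer is positive for every $\lambda$:
\begin{equation}\label{eq:AD}
\AD(\ell_p)=1\qquad(1<p<\infty).
\end{equation}
The proof is quantitative. Krivine's theorem rules out any finite bound on the number of vectors that must be inspected before a distorted Schreier set appears. There is, however, an ordinal bound. It is enough that the numbers $\max\supp u_i$ form an $\omega^3$-large set, in the sense of Ketonen and Solovay \cite{KS}, with a sufficiently large minimum. The ordinal $\omega^3$ does not depend on $\lambda$, and it cannot be replaced by any $\omega\cdot m$.

We also obtain, for each $\lambda$, a renorming of Hilbert space such that no infinite-dimensional subspace of any iterated spreading model is $\lambda$-isomorphic to a Hilbert space. Spaces with no $\ell_p$ or $c_0$ among their spreading models, or among their iterated spreading models, were constructed in \cite{OS95} and \cite{AKT}. Those examples are necessarily not isomorphic to $\ell_2$.

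Our use of large and sparse sets is adapted from the work of Ko{\l}odziejczyk and Yokoyama \cite{KY} on ordinal-valued Ramsey numbers. They first thin a large set to a sparse one and then extract a \emph{grouping}, a sequence of blocks whose mutual interaction has been stabilized, at a fixed cost in the exponent of $\omega$. (Groupings for colourings of pairs originate in \cite{PY}.) Our groupings resemble theirs, with a different kind of interaction; their Ramsey bound itself is not used. The analytic tools are due to Odell and Schlumprecht. The entropy function, its use in finding $\ell_1$-averages and the passage to Hilbert space through square roots come from \cite{OS94}, and our auxiliary norm is a variant of one in \cite{OS95}. The new step concerns the rapidly increasing sequences of \cite{Sch,OS94}, in which the length of each average is chosen after the support of the preceding one is known. Such a sequence need not fit on a Schreier set. We replace it by a grouping in which the sizes of all the groups are bounded before the first group begins.

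Section~\ref{sec:def} fixes the terminology and states the main theorem, which is about colourings of finitely supported probability measures. Section~\ref{sec:calc} contains its proof. In Section~\ref{sec:cons} we deduce (\ref{eq:AD}) and treat spreading models.

\section{$\alpha$-largeness and distortion on Schreier sets}\label{sec:def}

Scalars are real, $\N=\{1,2,\dots\}$, and $\log$ is the natural logarithm. We write $c_{00}$ for the space of finitely supported sequences, $c_{00}^+$ for its nonnegative part, and $\ip fx=\sum_i f(i)x(i)$. Products, quotients, powers and absolute values of sequences are taken coordinatewise. The restriction of $x$ to $E\subseteq\N$ is denoted by $Ex$.

For nonempty finite sets, $E<F$ means $\max E<\min F$. For nonzero vectors, $x<y$ means $\supp x<\supp y$. Sets or vectors that increase in this sense are \emph{successive}, and a sequence of successive vectors is a \emph{block sequence}. A \emph{measure} is an element of $c_{00}^+$ whose coordinates sum to $1$. A sum of the form $\sum\mu\log(\cdots)$ is taken over $\supp\mu$.

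We need Ketonen--Solovay largeness only for finite powers of $\omega$, where it has the following description (cf.~\cite[Section 1]{KY}).

\begin{defn}[largeness]
Let $X\subseteq\N$ be finite and nonempty.
\begin{enumerate}
\item $X$ is always \emph{$\omega^0$-large}. It is \emph{$\omega^n\cdot m$-large} if it contains $m$ successive $\omega^n$-large sets. It is \emph{$\omega^{n+1}$-large} if $X\setminus\{\min X\}$ is $\omega^n\cdot\min X$-large.
\item A block sequence $u_1<\dots<u_\ell$ is \emph{$\alpha$-large above $c$} if the set $X=\{\max\supp u_i:i\le\ell\}$ is $\alpha$-large and $\min X\ge c$.
\end{enumerate}
\end{defn}

By induction on $n$, every infinite subset of $\N$ has an $\omega^n$-large initial segment. Largeness will enter the proof through the next lemma, a simple relative of \cite[Lemma 2.1]{KY}. Let $\exp_4$ be the fourfold iterate of $r\mapsto 2^r$.

\begin{lem}\label{lem:sparse}
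Let $T\in\N$ and let $X=\{r_1<\dots<r_\ell\}$ be $\omega^3$-large with $\min X\ge4T$. Then there are indices $1=i_0<i_1<\dots<i_T\le\ell$ such that $i_{t+1}-i_t\ge\exp_4(r_{i_t})$ for all $t<T$.
\end{lem}

\begin{proof}
An $\omega$-large set $Y$ satisfies $|Y|>\min Y$, and hence $\max Y\ge2\min Y$. If $Y$ is $\omega^2$-large with $y=\min Y\ge2$, the last of its $y$ successive $\omega$-large parts therefore has minimum at least $2^{y-1}y\ge 2^y$. Thus $\max Y\ge|Y|\ge2^{\min Y}$.

Choose $\omega^2$-large sets $Y_1<\dots<Y_{4T}$ in $X\setminus\{r_1\}$, and define $i_t$ for $t\ge1$ by $r_{i_t}=\max Y_{4t}$. Four applications of the last inequality give $i_{t+1}-i_t\ge|Y_{4t+4}|\ge\exp_4(r_{i_t})$.
\end{proof}

The following definition is the case $\cS_1$ of the one in \cite[Section 3]{BCM}. In $\ell_p$, \emph{normalized} always refers to the usual norm $\|\cdot\|_p$.

\begin{defn}[distortion]
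The \emph{distortion} of an equivalent norm $\nn\cdot$ on a nonzero subspace $Y\subseteq\ell_p$ is
\[\sup\{\nn y/\nn z: y,z\in Y,\ \|y\|_p=\|z\|_p=1\}.\]
The norm is a \emph{$\lambda$-$\cS_1$ distortion} if for every infinite normalized block sequence $(u_i)$ there is a Schreier set $F$ such that the distortion on $\spn\{u_i:i\in F\}$ exceeds $\lambda$.
\end{defn}

The sets in $\cS_0$ have at most one element and cannot witness distortion. So (\ref{eq:AD}) says exactly that $\ell_p$ has a $\lambda$-$\cS_1$ distortion for every $\lambda$.

The map $u\mapsto|u|^p$ takes normalized block sequences to block sequences of measures, and unit vectors in their spans to convex combinations. This allows us to handle all $p$ at once. Our main theorem provides infinitely many almost mutually singular ``colours'', any finite number of which appear together on a Schreier set.

\begin{thm}\label{thm:main}
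There are sets of measures $\cA_1,\cA_2,\dots$ with the following properties.
\begin{enumerate}
\item If $k<l$, $\nu\in\cA_k$ and $\nu'\in\cA_l$, then $\sum_i\sqrt{\nu(i)\nu'(i)}\le2^{-k}$.
\item For every $K\in\N$ there is $c\in\N$ such that, whenever a block sequence of measures $\mu_1<\dots<\mu_\ell$ is $\omega^3$-large above $c$, there are subsets $F_1<\dots<F_K$ of $\{1,\dots,\ell\}$ whose union is a Schreier set and such that, for each $k\le K$, the convex hull of $\{\mu_i:i\in F_k\}$ meets $\cA_k$.
\end{enumerate}
\end{thm}

\section{Construction}\label{sec:calc}

We begin the proof of Theorem~\ref{thm:main} by fixing some parameters. Put
\[\theta_k=2^{-2^{k+1}}\quad(k\ge1),\qquad q_k=4^{3^k},\quad n_k=2^{q_k}\quad(k\ge0).\]
Then $\theta_1=1/16$ and $\theta_{k+1}=\theta_k^2$, so
\begin{equation}\label{eq:theta}
\sum_l\theta_l\le\tfrac18,\qquad \sum_{l>k}\theta_l\le2\theta_{k+1},\qquad \sum_{l>k}\theta_l^2\le\tfrac54\theta_{k+1}^2 .
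\end{equation}
We also have $q_{k+1}=q_k^3$ and $q_k\ge2^{k+2}$. For $k\ge1$ and $b\ge3$,
\begin{equation}\label{eq:n}
n_k\ge\theta_k^{-4},\qquad 4n_{k-1}2^{-q_{k-1}^2}\le\theta_k,\qquad n_{b+1}^2\le\exp_4(b).
\end{equation}
These follow, respectively, from $q_k\ge 2^{k+3}$, from $q^2-q-2\ge q$ for $q\ge4$, and from $2\cdot3^{b+1}+1\le2^{2^b}$.

As in \cite{OS95}, we use a norm on $c_{00}$ that satisfies
\begin{equation}\label{eq:norm}
\|x\|=\max\Big\{\|x\|_\infty,\Big(\sum_{l\ge1}a_l(x)^2\Big)^{1/2}\Big\},\qquad
a_l(x)=\theta_l\max\sum_{s=1}^{n_l}\|E_sx\|,
\end{equation}
where the last maximum is over intervals $E_1<\dots<E_{n_l}$. To obtain it, start with $\|\cdot\|_\infty$ and iterate the right-hand side. The resulting norms increase and are bounded by $\|\cdot\|_1$, and their limit satisfies (\ref{eq:norm}) by monotone convergence. The norm is $1$-unconditional, meaning that $|x|\le|y|$ implies $\|x\|\le\|y\|$. Each $a_l$ is also a norm, and
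\begin{equation}\label{eq:support}
a_l(x)\le\theta_l\|x\|_1\le\theta_l\,\|x\|\max\supp x .
\end{equation}
We call $(a_l(x))_l$ the \emph{profile} of $x$. Its $\ell_2$-norm is at most $\|x\|$. Let $\tau_k(x)\in\ell_2$ be the restriction of the profile to the coordinates $l>k$.

Let $W$ be the set of $f\in c_{00}^+$ such that $\ip fx\le\|x\|$ for all $x$. It is convex, closed under restrictions, and contains the unit coordinate vectors. By the Hahn--Banach theorem and unconditionality, $\|x\|=\max_{f\in W}\ip fx$ for $x\in c_{00}^+$. If $f_1<\dots<f_{n_k}$ belong to $W$, then
\begin{equation}\label{eq:functional}
\Big\langle\theta_k\sum_jf_j,\,x\Big\rangle\le a_k(x)\le\|x\|\qquad\text{for all }x .
\end{equation}
Define the \emph{cost} of a measure $\mu$ by
\[C(\mu)=\inf\Big\{\sum\mu\log(1/f): f\in W,\ \supp f=\supp\mu\Big\}.\]
Up to sign, this is the entropy function of \cite{Gi,OS94}. The first lemma is Lozanovskii's factorization \cite{Lo}, with its usual proof.

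\begin{lem}\label{lem:factor}
The infimum defining $C(\mu)$ is attained at some $f_\mu$. The vector $x_\mu$ equal to $\mu/f_\mu$ on $\supp\mu$, and to $0$ elsewhere, satisfies $\|x_\mu\|\le1$.
\end{lem}

\begin{proof}
The members of $W$ supported in $\supp\mu$ form a compact convex set $W_\mu$, and $\mu\in W_\mu$. The function $\sum\mu\log(1/f)$ is lower semicontinuous on $W_\mu$, and is infinite exactly when $f$ vanishes somewhere on $\supp\mu$. So it has a minimizer $f_\mu$ with support $\supp\mu$. For $g\in W_\mu$, the derivative of $\sum\mu\log((1-t)f_\mu+tg)$ at $t=0$ is $\ip g{x_\mu}-1$, and it cannot be positive. Hence $\|x_\mu\|\le1$.
\end{proof}

We will need approximate factorizations in which the beginning of the profile is under control.

\begin{defn}[witness]
Let $b\in\N$. A \emph{$b$-witness} for a measure $\nu$ is a vector $x\in c_{00}^+$ with $\supp x=\supp\nu$ such that
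\begin{enumerate}
\item $\|x\|\le1$,
\item $a_l(x)\le2\theta_l$ for all $l\le b$,
\item $\sum\nu\log(x/\nu)\ge C(\nu)-1/b$.
\end{enumerate}
\end{defn}

A $b$-witness is also a $b'$-witness for each $b'\le b$. Given a block sequence of measures $(\mu_i)$ and a nonempty finite set of indices $G$, put $\mu_G=|G|^{-1}\sum_{i\in G}\mu_i$. The next lemma is James's blocking argument \cite{Ja}, applied to entropy as in \cite{OS94}. What matters for us is that the number of measures it requires depends only on $b$.

\begin{lem}\label{lem:witness}
For any block sequence of $n_{b+1}$ measures, there is a nonempty interval of indices $G$ such that $\mu_G$ has a $b$-witness.
\end{lem}

\begin{proof}
Let $m=n_b$ and $D=q_b^2$, so that $n_{b+1}=m^D$. For $0\le h\le D$, divide the indices into consecutive intervals of length $m^h$, and let $C_h$ be the mean of $C(\mu_G)$ over these intervals $G$. By (\ref{eq:functional}), $\theta_{b+1}\sum_if_{\mu_i}\in W$. Therefore
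\[C_D-C_0\le\log(1/\theta_{b+1})\le2^{b+2}\le q_b .\]
It follows that $C_{h+1}-C_h\le1/q_b\le1/b$ for some $h<D$. Hence some interval $G$ of length $m^{h+1}$, with parts $G_1<\dots<G_m$ of length $m^h$, satisfies
\[\frac1m\sum_jC(\mu_{G_j})\ge C(\mu_G)-\frac1b .\]
Put $x_j=x_{\mu_{G_j}}$ and $x=\frac1m\sum_jx_j$. Then $\|x\|\le1$. On $\supp\mu_{G_j}$ we have $x/\mu_G=1/f_{\mu_{G_j}}$, so the left-hand side of the last display equals $\sum\mu_G\log(x/\mu_G)$.

Finally, let $l\le b$ and let $E_1<\dots<E_{n_l}$ be intervals. There are at most $m+n_l-1\le2m$ pairs $(s,j)$ with $E_sx_j\ne0$, and each contributes at most $1/m$ to $\sum_s\|E_sx\|$. Thus $a_l(x)\le2\theta_l$.
\end{proof}

\subsection{Groupings on Schreier sets}

In \cite{KY}, the requirement on a grouping is that a colouring of pairs be constant between any two groups. Here the groups interact through the profiles of their witnesses, and we require the tails of these profiles to add up almost as orthogonal vectors do.

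\begin{defn}[grouping]
Let $k\in\N$. A \emph{$k$-grouping} for a block sequence of measures $(\mu_i)$ is a sequence of sets of indices $G_1<\dots<G_{n_k}$, called \emph{groups}, for which there are $n_k$-witnesses $x_j$ for the measures $\mu_{G_j}$ such that
\begin{equation}\label{eq:grouping}
\Big\|\sum_{j\in J}\tau_k(x_j)\Big\|_2\le|J|^{1/2}+3\theta_{k+1}|J|\qquad\text{for all }J\subseteq\{1,\dots,n_k\}.
\end{equation}
\end{defn}

\begin{thm}\label{thm:grouping}
For every $K\in\N$ there is $c\in\N$ with the following property. Every block sequence of measures that is $\omega^3$-large above $c$ has a $1$-grouping, a $2$-grouping, \dots, a $K$-grouping, lying one after another, such that the union of all their groups is a Schreier set.
\end{thm}

We will work with candidate groups indexed by two points $s<t$ of a sparse set. The point $s$ bounds the size of the group, and $t$ determines its position. After stabilization, the uncontrolled part of a profile lies in two windows, one at $s$ and one at $t$. We can then keep the windows of different groups disjoint while choosing all the $s$'s before all the $t$'s.

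\begin{proof}
Let $N=Kn_K$ and $\delta=\theta_{K+1}$. Then $\delta^{-2}\le N\le n_{K+1}$, where the first inequality comes from (\ref{eq:n}). By the finite Ramsey theorem, fix $T$ such that every $2$-colouring of the $4$-element subsets of $\{0,\dots,T-1\}$ has a homogeneous set of size $3N+2$. Put $c=4T$.

Let $\mu_1<\dots<\mu_\ell$ be $\omega^3$-large above $c$. Take $i_0<\dots<i_T$ from Lemma~\ref{lem:sparse} and write $b_t=\max\supp\mu_{i_t}$. Then $b_t\ge c\ge n_K$, and (\ref{eq:n}) gives
\begin{equation}\label{eq:gaps}
i_{t+1}-i_t\ge n_{b_t+1}^2\qquad(t<T).
\end{equation}
For each pair $s<t<T$, apply Lemma~\ref{lem:witness} to the first $n_{b_s+1}$ measures with indices in $(i_t,i_{t+1}]$. We obtain a set $G_{s,t}\subseteq(i_t,i_{t+1}]$ with $|G_{s,t}|\le n_{b_s+1}$ and a $b_s$-witness $x_{s,t}$ for $\mu_{G_{s,t}}$. Note that $\max\supp x_{s,t}\le b_{t+1}$.

Call a quadruple $s<v<w<t$ \emph{heavy} if
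\[\sum_{b_v<l\le b_w}a_l(x_{s,t})^2>\delta^2,\]
and \emph{light} otherwise. Let $h_1<\dots<h_{3N+2}$ be homogeneous for this colouring, and write $\beta_j=b_{h_j}$. If its colour were heavy, the squared profile of $x_{h_1,h_{3N+2}}$ would have sum greater than $\delta^2$ on each of the $3N-1\ge\delta^{-2}$ disjoint intervals $(\beta_j,\beta_{j+1}]$, $2\le j\le3N$. This is impossible, since the whole sum is at most $1$. So the colour is light.

For $1\le j\le N$, let $G_j$ and $x_j$ be the set and the witness attached to the pair $(s,t)=(h_j,h_{N+2j+1})$. Then $G_1<\dots<G_N$, each $x_j$ is an $n_K$-witness, and the sets
\[L_j=(\beta_j,\beta_{j+1}]\cup(\beta_{N+2j},\beta_{N+2j+2}]\qquad(1\le j\le N)\]
are pairwise disjoint. Fix $k\le K$. The coordinates $l>k$ outside $L_j$ fall into three ranges, and we estimate $\sum a_l(x_j)^2$ on each.
\begin{itemize}
\item On $(k,\beta_j]$ the sum is at most $4\sum_{l>k}\theta_l^2\le5\theta_{k+1}^2$, because $x_j$ is a $\beta_j$-witness.
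\item On $(\beta_{j+1},\beta_{N+2j}]$ it is at most $\delta^2$, because $h_j<h_{j+1}<h_{N+2j}<h_{N+2j+1}$ is light.
\item Beyond $\beta=\beta_{N+2j+2}$ it is at most $\frac54\beta^2\theta_{\beta+1}^2\le\theta_\beta^2\le\delta^2$. Here we use (\ref{eq:support}), together with $\max\supp x_j\le\beta$ and $\beta\ge K+1$.
\end{itemize}
As $\delta\le\theta_{k+1}$, it follows that $\tau_k(x_j)$ is the sum of a vector of $\ell_2$-norm at most $1$ supported in $L_j$ and a vector of $\ell_2$-norm at most $3\theta_{k+1}$. The $L_j$ are disjoint, so the inequality in (\ref{eq:grouping}) holds for every $J\subseteq\{1,\dots,N\}$. Consequently, any $n_k$ of the sets $G_j$ form a $k$-grouping. Since $n_1+\dots+n_K\le N$, we can choose the $K$ groupings one after another.

It remains to check the Schreier condition. Let $s=h_N$. Since $N\le n_{K+1}\le n_{b_s+1}$, we get from (\ref{eq:gaps}) that
\[|G_1\cup\dots\cup G_N|\le Nn_{b_s+1}\le n_{b_s+1}^2\le i_{s+1}\le i_{h_{N+3}}<\min G_1.\qedhere\]
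\end{proof}

\subsection{From groupings to colours}

The next lemma shows that a grouping obeys the estimates usually proved for a rapidly increasing sequence.

\begin{lem}\label{lem:estimate}
Let $x_1<\dots<x_N$, where $N=n_k$, be the witnesses of a $k$-grouping, and let $x=(\theta_kN)^{-1}\sum_jx_j$. Then $a_l(x)\le5\theta_{\min(k,l)}$ for all $l\ne k$.
\end{lem}

\begin{proof}
For $l>k$, (\ref{eq:grouping}) and (\ref{eq:n}) give
\[a_l(x)\le\frac{N^{1/2}+3\theta_k^2N}{\theta_kN}\le4\theta_k .\]
To deal with $l<k$, put $n=n_{k-1}$ and $\gamma=1-1/q_{k-1}$. Then $n^{1-\gamma}=2$ and $1/2\le\gamma<1$. For an interval $J\subseteq\{1,\dots,N\}$ let $y_J=\sum_{j\in J}x_j$. Let $M\ge0$ be least such that
\[\|y_J\|\le4\theta_k|J|+M|J|^\gamma\qquad\text{for all intervals }J.\]
We show that $M\le n$.

Fix a nonempty $J$, some $l<k$ and intervals $E_1<\dots<E_{n_l}$. Let $J_s=\{j\in J:\supp x_j\subseteq E_s\}$. The $J_s$ are disjoint intervals, and $E_sy_J$ differs from $y_{J_s}$ by restrictions of at most two of the $x_j$. By concavity, $\sum_s|J_s|^\gamma\le n^{1-\gamma}|J|^\gamma=2|J|^\gamma$. Hence
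\begin{equation}\label{eq:low}
a_l(y_J)\le\theta_l\big(4\theta_k|J|+2M|J|^\gamma+2n\big)\qquad(l<k).
\end{equation}
Moreover, $a_k(y_J)\le2\theta_k|J|$ because the $x_j$ are $n_k$-witnesses, and $\|\tau_k(y_J)\|_2\le|J|^\gamma+\theta_k|J|$ by (\ref{eq:grouping}). Adding these bounds and using $\sum_l\theta_l\le1/8$, we find that the profile of $y_J$ has $\ell_2$-norm at most
\[4\theta_k|J|+\Big(\frac M4+\frac n4+1\Big)|J|^\gamma .\]
This quantity also exceeds $1\ge\|y_J\|_\infty$, so it bounds $\|y_J\|$. By minimality, $M\le M/4+n/4+1$, and thus $M\le n$.

Now apply (\ref{eq:low}) to $J=\{1,\dots,N\}$. Since $N^{\gamma-1}=2^{-q_{k-1}^2}$, (\ref{eq:n}) yields $2MN^\gamma+2n\le4nN^\gamma\le\theta_kN$. Therefore $a_l(x)\le5\theta_l$.
\end{proof}

\begin{defn}[colours]
$\cA_k$ is the set of measures $\nu$ for which there are $x,f\in c_{00}^+$ such that
\begin{enumerate}
\item $a_l(x)\le5\theta_{\min(k,l)}$ for all $l\ne k$,
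\item $\ip fy\le a_k(y)$ for all $y\in c_{00}$,
\item $\|\sqrt\nu-\sqrt{xf}\|_2\le\theta_k$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:colour}
If $G_1<\dots<G_N$, where $N=n_k$, is a $k$-grouping, then $\nu=\frac1N\sum_j\mu_{G_j}$ belongs to $\cA_k$.
\end{lem}

\begin{proof}
Write $\nu_j=\mu_{G_j}$, let $x_j$ be the witnesses, and put
\[x=\frac1{\theta_kN}\sum_jx_j,\qquad f=\theta_k\sum_jf_{\nu_j}.\]
Condition 1 is Lemma~\ref{lem:estimate}, and condition 2 is (\ref{eq:functional}). We have $xf=\frac1N\sum_jx_jf_{\nu_j}$. So $\|\sqrt{xf}\|_2^2=\frac1N\sum_j\ip{f_{\nu_j}}{x_j}\le1$, and
\[\sum\nu\log\frac{xf}\nu=\frac1N\sum_j\Big(\sum\nu_j\log\frac{x_j}{\nu_j}-C(\nu_j)\Big)\ge-\frac1N .\]
By Jensen's inequality, $\ip{\sqrt\nu}{\sqrt{xf}}=\sum\nu\sqrt{xf/\nu}\ge e^{-1/(2N)}$. Hence
\[\|\sqrt\nu-\sqrt{xf}\|_2^2\le2-2e^{-1/(2N)}\le1/N\le\theta_k^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
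Part 2 follows from Theorem~\ref{thm:grouping} and Lemma~\ref{lem:colour}, with $F_k$ the union of the groups of the $k$-grouping.

For part 1, let $k<l$, and let $x,f$ and $x',f'$ show that $\nu\in\cA_k$ and $\nu'\in\cA_l$. Put $v=\sqrt{xf}$ and $v'=\sqrt{x'f'}$. As in \cite{OS94}, we exchange the factors and apply the Cauchy--Schwarz inequality:
\[\ip v{v'}=\ip{\sqrt{xf'}}{\sqrt{x'f}}\le\big(\ip{f'}x\ip f{x'}\big)^{1/2}\le\big(a_l(x)a_k(x')\big)^{1/2}\le5\theta_k .\]
It follows that
\begin{align*}
\ip{\sqrt\nu}{\sqrt{\nu'}}&=\ip{\sqrt\nu-v}{\sqrt{\nu'}}+\ip v{\sqrt{\nu'}-v'}+\ip v{v'}\\
&\le\theta_k+(1+\theta_k)\theta_l+5\theta_k\le7\theta_k\le2^{-k}.\qedhere
\end{align*}
\end{proof}

\section{Consequences for renormings of $\ell_p$}\label{sec:cons}

We now return to equivalent norms. The passage from almost biorthogonal sets to norms is standard; see \cite{GM,OS94}. It lets us prescribe the geometry that appears on a Schreier set, not just the amount of distortion.

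Fix $1<p<\infty$, a number $0<\eps<1$, and a $1$-unconditional norm $\|\cdot\|_B$ on $\R^n$ in which the coordinate vectors have norm $1$. Vectors $y_1,\dots,y_n$ form an \emph{$\eps$-copy of $B$} with respect to a norm $\nn\cdot$ if
\[(1-\eps)\|t\|_B\le\nn{\textstyle\sum_jt_jy_j}\le(1+\eps)\|t\|_B\qquad\text{for all }t\in\R^n .\]
Let $p'$ be the conjugate exponent, $\kappa=2/\max(p,p')$ and $\eta=\eps/(n^2+n)$. Choose $k_0$ with $2^{-\kappa k_0}\le\eta$. For $u\in\ell_p$ put
\begin{equation}\label{eq:newnorm}
\sigma_k(u)=\sup_{\nu\in\cA_k}\ip{|u|}{\nu^{1/p'}},\qquad
\nn u=\eta\|u\|_p+\big\|\big(\sigma_{k_0+1}(u),\dots,\sigma_{k_0+n}(u)\big)\big\|_B .
\end{equation}
Each $\sigma_k$ is a seminorm bounded by $\|\cdot\|_p$. So $\nn\cdot$ is a $1$-unconditional norm with $\eta\|u\|_p\le\nn u\le(\eta+n)\|u\|_p$.

\begin{lem}\label{lem:copy}
If $|y_j|^p\in\cA_{k_0+j}$ for $1\le j\le n$, then $y_1,\dots,y_n$ form an $\eps$-copy of $B$ with respect to the norm \textup{(\ref{eq:newnorm})}.
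\end{lem}

\begin{proof}
Any two measures satisfy $\sum\mu^{1/p}\nu^{1/p'}\le(\sum\sqrt{\mu\nu})^\kappa$. For $p\ge2$ this is H\"older's inequality applied to $\mu^{1/p}\nu^{1/p'}=(\sqrt{\mu\nu})^{2/p}\nu^{1-2/p}$, and the case $p\le2$ is symmetric. By part 1 of Theorem~\ref{thm:main}, $\sigma_{k_0+j}(y_i)\le\eta$ for $i\ne j$. Taking $\nu=|y_j|^p$ shows that $\sigma_{k_0+j}(y_j)=1$. So for $u=\sum_jt_jy_j$, the number $\sigma_{k_0+j}(u)$ differs from $|t_j|$ by at most $\eta\|t\|_1$. Hence $\nn u$ differs from $\|t\|_B$ by at most $(n+1)\eta\|t\|_1\le\eps\|t\|_B$.
\end{proof}

\begin{thm}\label{thm:lp}
For the norm \textup{(\ref{eq:newnorm})} there is $c\in\N$ with the following property. If a normalized block sequence $u_1<\dots<u_\ell$ is $\omega^3$-large above $c$, then for some Schreier set $F$ the span of $\{u_i:i\in F\}$ contains a normalized block sequence that is an $\eps$-copy of $B$. The same conclusion holds for every infinite normalized block sequence.
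\end{thm}

\begin{proof}
Apply part 2 of Theorem~\ref{thm:main} with $K=k_0+n$ to the measures $\mu_i=|u_i|^p$. For $j\le n$, take a convex combination $\sum_{i\in F_{k_0+j}}s_i\mu_i\in\cA_{k_0+j}$. It equals $|y_j|^p$ for $y_j=\sum_{i\in F_{k_0+j}}s_i^{1/p}u_i$, so Lemma~\ref{lem:copy} applies.

Given an infinite sequence, discard its first $c$ terms. A finite initial segment of the rest is $\omega^3$-large above $c$. Restoring the original numbering moves $F$ to the right, so $F$ remains a Schreier set.
\end{proof}

This answers the question of Gowers.

\begin{cor}\label{cor:AD}
For $1<p<\infty$ and every $\lambda>1$, the space $\ell_p$ has a $1$-unconditional $\lambda$-$\cS_1$ distortion. Thus $\AD(\ell_p)=1$.
\end{cor}

\begin{proof}
Take $B=\ell_1^n$ and $\eps=1/2$. If a normalized block sequence $y_1<\dots<y_n$ is an $\eps$-copy of $B$, then $y=n^{-1/p}\sum_jy_j$ is normalized and $\nn y/\nn{y_1}\ge n^{1/p'}/3$. This exceeds $\lambda$ for large $n$.
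\end{proof}

\begin{remark}
No fixed ordinal $\omega\cdot m$ can replace $\omega^3$ for all $B$ in Theorem~\ref{thm:lp}. We use Krivine's theorem \cite{Kr} in the following form: for any equivalent norm on $\ell_p$, there are arbitrarily long finite block sequences, starting arbitrarily far out, that are equivalent in the new norm to the unit basis of a finite-dimensional $\ell_p$, with constant arbitrarily close to $1$. By the pigeonhole principle and compactness, there is then a single $\rho>0$ for which we can find such sequences with $\rho\|u\|_p\le\nn u\le2\rho\|u\|_p$ on their spans.

Concatenate $m+1$ of them, starting beyond $c$, so that the length of each exceeds the largest coordinate used by the preceding one. The result is $\omega\cdot m$-large above $c$. If the norm is $1$-unconditional, then on the whole span
\[\rho(m+1)^{-1/p}\|u\|_p\le\nn u\le2\rho(m+1)^{1/p'}\|u\|_p ,\]
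so the distortion there is at most $2(m+1)$. We do not know whether $\omega^2$ is enough.
\end{remark}

Our last result concerns spreading models. Let $(z_j)$ be a basic sequence of unit vectors in a Banach space $Z$. It \emph{generates a spreading model} if, for all $d$ and $t\in\R^d$, the norm $\|\sum_{i\le d}t_iz_{j_i}\|_Z$ converges as $j_1\to\infty$ with $j_1<\dots<j_d$. The spreading model is the completion of $c_{00}$ under the limit norm.

\begin{thm}\label{thm:spreading}
Let $Z_0$ be $\ell_p$ with the norm \textup{(\ref{eq:newnorm})}. Suppose that for each $s<m$, the space $Z_{s+1}$ is either a closed infinite-dimensional subspace of $Z_s$ or a spreading model of $Z_s$. Then $Z_m$ contains an $\eps'$-copy of $B$ for every $\eps'>\eps$.
\end{thm}

The proof uses groupings again, this time inside iterated limits. Fix a nonprincipal ultrafilter $\cV$ on $\N$. Given a norm $\nn\cdot'$ equivalent to $\|\cdot\|_p$, consider the following two ways of defining another such norm on $c_{00}$:
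\begin{itemize}
\item[(a)] $\nn t''=\nn{\sum_it_iw_i}'$, where $(w_i)$ is a normalized block sequence,
\item[(b)] $\nn t''=\lim_{j_1\to\cV}\cdots\lim_{j_d\to\cV}\nn{\sum_{i\le d}t_iw_{j_i}}'$ for $t\in\R^d$, where $(w_j)$ is a normalized block sequence.
\end{itemize}
A norm is \emph{derived} if it arises from (\ref{eq:newnorm}) by finitely many such steps.

Let $\Omega_d$ be the set of normalized block sequences $u=(u_1,\dots,u_d)$. A \emph{limit procedure} $\Lambda$ is a sequence of ultrafilters $\cU_d$ on $\Omega_d$ such that deleting the last term maps $\cU_{d+1}$ to $\cU_d$. If $\Phi$ is a bounded function of $u_1,\dots,u_d$ with values in $\R$ or $\ell_2$, let $\Lambda\Phi$ be its weak limit along $\cU_d$. This does not change when $d$ is increased. A property holds for \emph{almost all} $u$ if it holds on a member of some $\cU_d$. We call $\Lambda$ \emph{independent} if
\begin{equation}\label{eq:indep}
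\Lambda\ip\Phi\Psi=\ip{\Lambda\Phi}{\Lambda\Psi}
\end{equation}
whenever $e<d$ and $\Phi,\Psi$ are bounded $\ell_2$-valued functions depending only on $u_1,\dots,u_e$ and only on $u_{e+1},\dots,u_d$, respectively. For $w\in c_{00}$, write $w[u]=\sum_iw(i)u_i$.

\begin{lem}\label{lem:represent}
For every derived norm $\nn\cdot'$ there is an independent limit procedure $\Lambda$ such that $\nn w'=\Lambda\nn{w[u]}$ for all $w\in c_{00}$.
\end{lem}

\begin{proof}
For the norm (\ref{eq:newnorm}) itself, take the principal ultrafilters at the initial segments of the unit vector basis. Suppose that $\Lambda$ works for $\nn\cdot'$.

For a step of type (a), put $\Lambda'\Phi=\Lambda\Phi(w_1[u],\dots,w_d[u])$. This is independent because the $w_i$ are successive. For a step of type (b), put
\[\Lambda'\Phi=\lim_{j_1\to\cV}\cdots\lim_{j_d\to\cV}\Lambda\Phi(w_{j_1}[u],\dots,w_{j_d}[u]),\]
where only the tuples $j_1<\dots<j_d$ matter. In both cases the formula, applied to indicator functions, defines a limit procedure, and this procedure represents $\nn\cdot''$.

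It remains to check independence in case (b). For $j_1<\dots<j_d$, the independence of $\Lambda$ shows that the innermost limit of $\ip\Phi\Psi$ equals
\[\big\langle\Lambda\Phi(w_{j_1}[u],\dots,w_{j_e}[u]),\ \Lambda\Psi(w_{j_{e+1}}[u],\dots,w_{j_d}[u])\big\rangle .\]
Each variable $j_i$ occurs on only one side of this inner product, which is weakly continuous in each argument separately. Taking the limits in $j_d,\dots,j_1$ one at a time gives $\ip{\Lambda'\Phi}{\Lambda'\Psi}$.
\end{proof}

\begin{lem}\label{lem:limitgrouping}
Let $\Lambda$ be independent and let $k,e\in\N$. There is a normalized $w\in c_{00}$, supported beyond $e$, such that $|w[u]|^p\in\cA_k$ for almost all $u$.
\end{lem}

\begin{proof}
Let $N=n_k$. We choose numbers $N=b_1<b_2<\dots<b_N$ and successive intervals of indices $I_1<\dots<I_N$ beyond $e$, with $|I_j|=n_{b_j+1}$, as follows.

Given $b_j$ and $I_j$, apply Lemma~\ref{lem:witness} to the measures $\mu_i=|u_i|^p$, $i\in I_j$. It provides a subinterval of $I_j$ and a $b_j$-witness $x_j$, which we choose as functions of $(u_i)_{i\in I_j}$ alone. There are finitely many subintervals, so the same one, $G_j$, is chosen for almost all $u$. Let $\bar\tau_j=\Lambda\tau_k(x_j)$. This is a nonnegative vector in the unit ball of $\ell_2$, and $\bar\tau_j(l)\le2\theta_l$ for $l\le b_j$. Choose $b_{j+1}>b_j$ so that the part of $\bar\tau_j$ beyond $b_{j+1}$ has $\ell_2$-norm at most $\theta_{k+1}^2$.

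For $i<j$, split the coordinates at $b_i$ and $b_j$. Using (\ref{eq:theta}) and $b_i\ge k+2$, we obtain
\[\ip{\bar\tau_i}{\bar\tau_j}\le4\sum_{l>k}\theta_l^2+2\sum_{l>b_i}\theta_l+\theta_{k+1}^2\le7\theta_{k+1}^2 .\]
By (\ref{eq:indep}), almost all $u$ satisfy $\ip{\tau_k(x_i)}{\tau_k(x_j)}\le9\theta_{k+1}^2$ for all $i<j$. For such $u$ and any $J$,
\[\Big\|\sum_{j\in J}\tau_k(x_j)\Big\|_2^2\le|J|+9\theta_{k+1}^2|J|^2,\]
which implies (\ref{eq:grouping}). So $G_1,\dots,G_N$ is a $k$-grouping for almost all $u$. Let $w$ equal $(N|G_j|)^{-1/p}$ on $G_j$ and $0$ outside the groups. Then $|w[u]|^p=\frac1N\sum_j\mu_{G_j}$, and Lemma~\ref{lem:colour} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spreading}]
First, every derived norm admits an $\eps$-copy of $B$ in $c_{00}$. Indeed, take $\Lambda$ from Lemma~\ref{lem:represent}. By Lemma~\ref{lem:limitgrouping} there are $y_1<\dots<y_n$ such that, for almost all $u$, we have $|y_j[u]|^p\in\cA_{k_0+j}$ for all $j$. By Lemma~\ref{lem:copy} the vectors $y_j[u]$ then form an $\eps$-copy of $B$, and the defining inequalities pass to the limit.

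Next, we show by induction that each $Z_s$ is isometric to a subspace of $\ell_p$ equipped with a derived norm. Only the passage to a spreading model needs an argument. A basic sequence of unit vectors in a reflexive space is weakly null. By the gliding hump argument, it has a subsequence $(z_j)$ such that $\|z_j-\rho w_j\|_p\to0$ for some $\rho>0$ and some normalized block sequence $(w_j)$. The norm of its spreading model is therefore $\rho$ times the norm given by (b).

Finally, regard $Z_m$ as a subspace of $\ell_p$ with a derived norm. For any $\delta>0$, another gliding hump argument gives vectors $z_i\in Z_m$ and a normalized block sequence $(w_i)$ with $\sum_i\|z_i-w_i\|_p<\delta$. By (a) and the first paragraph, the span of the $w_i$ contains an $\eps$-copy of $B$. The linear map $w_i\mapsto z_i$ moves each vector $y$ of that span by at most $\delta\|y\|_p$ in the norm of $\ell_p$. For small enough $\delta$, it takes this copy to an $\eps'$-copy of $B$ in $Z_m$.
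\end{proof}

The Banach--Mazur distance between $\ell_1^n$ and $\ell_2^n$ is $\sqrt n$. Taking $p=2$, $\eps=1/2$ and $B=\ell_1^n$ with $n$ large, we therefore get the following.

\begin{cor}
For every $\lambda$ there is an equivalent norm on $\ell_2$ such that no space obtained from it by finitely many passages to closed infinite-dimensional subspaces and spreading models is $\lambda$-isomorphic to a Hilbert space.
\end{cor}

\end{document}
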